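\documentclass[11pt]{amsart}

\usepackage{amssymb, amsfonts, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation-and-remark}[theorem]{Notation and Remark}
\newtheorem{ad-hoc}[theorem]{ }
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\Kr}{\operatorname{Kr}}
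\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\opf}{\mathbin{\square_f}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\tg}{\widetilde{\gamma}}
\newcommand{\hV}{\widehat{V}}

\title[Associative operations with free random variables]{Classifying
the associative operations with free random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which noncommutative power series in two freely
independent random variables, with nondegenerate linear part, induce
an associative operation on distributions. Up to a change of variable,
the only operations that occur are the free additive and the free
multiplicative convolution. We also prove the corresponding statement
for unitarily invariant random matrices.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Operations with free random variables, and their transforms.}

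$\ $

\noindent
Suppose that $a$ and $b$ are freely independent in a noncommutative
probability space. The distribution of a noncommutative function
$f(a,b)$ depends only on the distributions of $a$ and of $b$, so every
such $f$ induces a binary operation $\opf$ on distributions. The sum
and the product induce the free convolutions $\boxplus$ and
$\boxtimes$. Their theory rests on two transforms found by Voiculescu:
the $R$-transform \cite{Vo1986} turns $\boxplus$ into addition of power
series, and the $S$-transform \cite{Vo1987} turns $\boxtimes$ into
multiplication of power series.

Many other operations can be computed, for instance the one induced
by the commutator \cite{NiSp1998}, or by an arbitrary selfadjoint
polynomial \cite{BeMaSp2017}. These computations do not produce a
transform of the above kind, that is, an injective map $T$ into a
semigroup such that $T(\nu_1 \opf \nu_2) = T(\nu_1) T(\nu_2)$. If such
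a $T$ exists, then $\opf$ is associative. This leads to the question
treated in the present paper.
\begin{center}
{\em Are there free convolutions other than $\boxplus$ and $\boxtimes$?

That is, for which $f$ is the operation $\opf$ associative?}
\end{center}

The function $f$ itself does not have to be associative. A familiar
example is $a^{1/2} b a^{1/2}$, which induces $\boxtimes$ on the
positive half-line. For classically independent variables the answer
is simple: every one-dimensional formal group law over $\bC$ becomes
addition after a change of variable, so there is only one classical
convolution. In the free setting no change of variable turns
$\boxtimes$ into $\boxplus$. We will show that this is the only new
phenomenon.

\subsection{The classification.}

$\ $

\noindent
We work with formal power series over $\bC$, without constant term,
in noncommuting variables $a,b,c$. These variables are regarded as
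freely independent with respect to a functional $\varphi$, and their
moments are regarded as indeterminates (details appear in Section 2).

\begin{definition} \label{def:11}
(1) Two series $f$ and $\widetilde f$ are {\em equidistributed},
written $f \sim \widetilde f$, if
$\varphi(f^n) = \varphi(\widetilde f^{\,n})$ for every $n \geq 1$.

(2) A series $f(a,b)$ is {\em associative in distribution} if
\[
f(f(a,b),c) \sim f(a,f(b,c)).
\]

(3) A series $f(a,b)$ is {\em nondegenerate} if the words $a$ and $b$
both have nonzero coefficients in $f$.
\end{definition}

A {\em change of variable} is a series $g \in u + u^2 \bC[[u]]$. Writing
$g^{-1}$ for its compositional inverse, we put
\[
f^g(a,b) := g \bigl( f( g^{-1}(a), g^{-1}(b) ) \bigr).
\]
The models for our classification are the Baker--Campbell--Hausdorff
series
\begin{equation} \label{eqn:bch}
f_t(a,b) := \frac{1}{t} \log ( e^{ta} e^{tb} )
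= a + b + \frac{t}{2}[a,b]
+ \frac{t^2}{12} \bigl( [a,[a,b]] + [b,[b,a]] \bigr) + \cdots,
\end{equation}
where $t \in \bC$ and $f_0 = a+b$. The series $f_0$ induces
$\boxplus$. For $t \neq 0$, the series $f_t$ induces $\boxtimes$,
read in the coordinate $e^{tu}$.

\begin{theorem} \label{thm:main}
For a nondegenerate series $f(a,b)$, the following are equivalent.

\vspace{4pt}

(1) $f$ is associative in distribution.

\vspace{4pt}

(2) There are a change of variable $g$ and a number $t \in \bC$ such
that $f^g \sim f_t$.

\vspace{4pt}

\noindent
When these conditions hold, $g$ and $t^2$ are uniquely determined
by $f$.
\end{theorem}

\begin{remark} \label{rem:13}
(1) Commutativity of $\opf$ is not assumed. It comes out as a
consequence of associativity.

(2) The theorem classifies the operations, not the series inducing
them. The latter are plentiful, since conjugating $f$ by the
exponential of an arbitrary series in $a$ and $b$ does not change its
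distribution.

(3) The parameter $t^2$ can be read from a single coefficient. If $a$
and $b$ are centered, then
\[
\varphi \bigl( f_t(a,b)^2 \bigr) = \varphi(a^2) + \varphi(b^2)
+ \frac{t^2}{6} \varphi(a^2) \varphi(b^2) + \cdots .
\]
\end{remark}

\subsection{Consequences for probability measures and for polynomials.}

$\ $

\noindent
A series $f = \sum_w c_w w$ is {\em convergent} if
$\sum_w |c_w| r^{|w|} < \infty$ for some $r>0$. It is
{\em selfadjoint} if it is unchanged when words are reversed and
coefficients are conjugated. For such an $f$, the operation $\opf$ is
defined on probability measures supported near $0 \in \bR$. The
number $t^2$ is then real, and its sign separates three cases.

\begin{corollary} \label{cor:measures}
Let $f$ be nondegenerate, convergent and selfadjoint. Suppose that
$\opf$ is associative on the probability measures supported in some
neighbourhood of $0$. Then there is an analytic function $h$ near
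$0 \in \bR$, with $h'(0) \neq 0$, for which one of the following holds
for all probability measures $\nu_1, \nu_2$ supported sufficiently
close to $0$.

\vspace{4pt}

(i) $h$ takes values in $\bR$, and
$h_*(\nu_1 \opf \nu_2) = h_* \nu_1 \boxplus h_* \nu_2$.

(ii) $h$ takes values in $(0,\infty)$, and
$h_*(\nu_1 \opf \nu_2) = h_* \nu_1 \boxtimes h_* \nu_2$.

(iii) $h$ takes values in the unit circle $\bT$, and
$h_*(\nu_1 \opf \nu_2) = h_* \nu_1 \boxtimes h_* \nu_2$.
\end{corollary}

For polynomials, no restriction on the distributions is needed, and
the change of variable is affine.

\begin{corollary} \label{cor:poly}
Let $f(a,b)$ be a noncommutative polynomial, possibly with constant
term, and suppose that $f(a,e) = a = f(e,a)$ for some $e \in \bC$.
Then $\opf$ is associative if and only if, for some $\lambda \in \bC$,
\[
f(a,b) \sim a + b - e + \lambda (a-e)(b-e).
\]
\end{corollary}

If $\lambda = 0$, this is the sum in the coordinate $u-e$. Otherwise it
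is the product in the coordinate $1 + \lambda(u-e)$. Hence the
operations described by the $R$-transform and by the $S$-transform are
the only polynomial operations with a neutral element which admit a
transform.

\subsection{Unitarily invariant random matrices.}

$\ $

\noindent
The same question can be asked in finite dimension. Given a convergent
selfadjoint series $f$, let $\cN(f)$ be the set of positive integers
$N$ with the following property: the matrices $f(f(A,B),C)$ and
$f(A,f(B,C))$ have the same law whenever $A,B,C$ are independent,
unitarily invariant, Hermitian $N \times N$ random matrices of
sufficiently small norm. The limit $N \to \infty$ turns out to
determine these operations exactly.

\begin{theorem} \label{thm:matrices}
Let $f$ be nondegenerate, convergent and selfadjoint, and suppose that
$\cN(f)$ is infinite. Then the conclusion of Corollary
\ref{cor:measures} holds. Moreover, let $N \in \cN(f)$, and let $A,B$
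be independent, unitarily invariant, Hermitian $N \times N$ random
matrices of sufficiently small norm. Then the eigenvalues of
$h(f(A,B))$ have the same joint law as those of $h(A) + h(B)$ in case
(i), and as those of $h(A)h(B)$ in cases (ii) and (iii).
\end{theorem}

\subsection{Method of proof, and earlier work.}

$\ $

\noindent
We use associativity through one of its consequences: perturbing a
variable from the left commutes with perturbing it from the right. We
take both perturbations to be infinitesimal, which amounts to taking
them of rank one. The argument has three steps.

\vspace{4pt}

{\em Step 1.} For every $f$, the effect of a rank one perturbation is
the logarithmic derivative of an expression of degree one in the
Cauchy transform $G$.

{\em Step 2.} Since $G$ is transcendental over the power series
involved, the commutation of two perturbations splits into separate
identities. These give a functional equation for one Laurent series
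$k(z) = 1/z + \cdots$.

{\em Step 3.} The functional equation forces
$k(z) = \frac{t}{2} \coth \frac{tz}{2}$, and $k$ determines the whole
operation.

\begin{remark} \label{rem:history}
We describe here the closest earlier results. We do not know of a
previous answer to our question, even for polynomials, nor of a printed
statement of it in this generality.

The classification theorems of Speicher \cite{Sp1997}, Ben Ghorbal and
Sch\"urmann \cite{BGSc2002}, and Muraki \cite{Mu2003} use
associativity to single out the possible notions of independence. Here
the independence is fixed, and it is the operation on the variables
that varies.

The treatment of $\boxplus$ and $\boxtimes$ as group laws on moment
sequences goes back to \cite{Vo1986, Vo1987}. Friedrich and McKay
\cite{FrMc2012} developed it in the language of formal groups. They
exhibited an abstract isomorphism relating the two convolutions, and
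constructed further operations on distributions by transport of
structure. Our concern is with the group laws that come from a
function of the two variables.

The rule for mixed moments which underlies Step 1 is known from the
work of Shlyakhtenko \cite{Sh2018} and of Collins, Hasebe and Sakuma
\cite{CoHaSa2018} on finite rank perturbations. The calculation made
with it is a formal version of the classical calculation of a
perturbation determinant. The identity found in Step 2 has the shape
of the dispersionless Hirota equation of Takasaki and Takebe
\cite{TaTa1995}, although we use no results about that equation.
\end{remark}

\begin{remark} \label{rem:scope}
Our results concern analytic functions of $a$ and $b$ alone, near a
point where they are nondegenerate. They do not apply to the free
extremal convolutions of \cite{BAVo2006}, which are not analytic, or
to the rectangular convolution of \cite{BG2009}, which involves
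auxiliary variables.
\end{remark}

\subsection{Organization of the paper.}

$\ $

\noindent
Section 2 sets up the formal framework. Sections 3 and 4 carry out
Steps 1 and 2. In Section 5 we solve the functional equation and prove
Theorem \ref{thm:main}. The two corollaries and Theorem
\ref{thm:matrices} are proved in Section 6.

\section{Background and Notation}

\subsection{Moments as indeterminates.}

$\ $

\noindent
We write $m = (m_n)_{n \geq 1}$, $p = (p_n)_{n \geq 1}$ and
$q = (q_n)_{n \geq 1}$ for the moments of $a$, $b$ and $c$, and we put
$m_0 = 1$. A monomial $m_{n_1} \cdots m_{n_r}$, with all $n_i \geq 1$,
has {\em degree} $r$ and {\em weight} $n_1 + \cdots + n_r$. Let $\cR$
be the ring of all formal sums of such monomials, with the topology
given by the weight.

\begin{notation-and-remark} \label{not:mu}
Let $\mu : \bC[[u]] \to \cR$ be the continuous linear map with
$\mu(u^n) = m_n$. More generally, we put
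$\mu^{\otimes r}(u_1^{n_1} \cdots u_r^{n_r}) = m_{n_1} \cdots m_{n_r}$,
and for $r=2$ we call the variables $u,v$. Any other variables present
are treated as constants. By looking at monomials, one sees that
$\mu^{\otimes r}$ is a bijection from the symmetric series in $r$
variables onto the elements of $\cR$ of degree at most $r$.
\end{notation-and-remark}

The functional $\varphi$ is a trace on polynomials in $a,b,c$. Its
value on a word of length $\ell$ is a polynomial of weight $\ell$ in
the moments. The moment formula for free variables
\cite[Theorem 14.4]{NiSp2006} states that, for $n_1, \ldots, n_j \geq 0$,
\[
\varphi( b a^{n_1} b a^{n_2} \cdots b a^{n_j} )
= \sum_{\pi \in NC(j)} \ \prod_{I \in \pi} \kappa_{|I|}(b)
\prod_{I \in \Kr(\pi)} m_{\sum_{i \in I} n_i} .
\]
Here the $\kappa_i(b)$ are free cumulants, $NC(j)$ is the set of
non-crossing partitions of $\{1, \ldots, j\}$, and $\Kr$ is the
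Kreweras complement. We have $\kappa_i(b) = p_i$ up to terms of degree
at least $2$ in $p$. Thus only the partition with one block
contributes in degree one, and
\begin{equation} \label{eqn:linear}
\varphi( b a^{n_1} \cdots b a^{n_j} )
= p_j \, m_{n_1} \cdots m_{n_j}
+ (\text{terms of degree $\geq 2$ in $p$}).
\end{equation}

For a series $f(a,b)$, put
\[
M_n(m,p) := \varphi( f(a,b)^n ), \qquad M := (M_n)_{n \geq 1}.
\]
All the terms of $M_n$ have weight at least $n$, so $M$ can be
substituted for a sequence of moments. Since $f(a,b)$ is free from
$c$, and $a$ is free from $f(b,c)$, associativity in distribution is
the identity
\begin{equation} \label{eqn:assoc}
M(M(m,p),q) = M(m,M(p,q)).
\end{equation}
It therefore depends only on the class of $f$ under $\sim$. It is also
preserved when $f$ is replaced by $f^g$, because functions of free
variables are free. Finally, it is preserved when $f(a,b)$ is replaced
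by $f(b,a)$.

\subsection{Normalization, and the left and right derivations.}

$\ $

\noindent
Let $\overline f(x,y)$ be the image of $f$ in commuting variables. We
call $f$ {\em normalized} if $\overline f(x,y) = x+y$. In that case
$f(a,0) = a$ and $f(0,b) = b$, so that $M(m,0) = m = M(0,m)$. The next
lemma is the standard construction of the logarithm of a formal group
law.

\begin{lemma} \label{lem:log}
Let $f$ be nondegenerate and associative in distribution. There is a
unique change of variable $g$ such that $f^g$ is normalized. It is
given by $g'(u) = 1 / \partial_2 \overline f(u,0)$.
\end{lemma}

\begin{proof}
Specialize $a,b,c$ to scalars $x,y,w$, by putting $m_n = x^n$,
$p_n = y^n$ and $q_n = w^n$. The equality of first moments becomes
\[
\overline f( \overline f(x,y), w) = \overline f(x, \overline f(y,w)).
\]
For $y=w=0$, this says that the invertible series $\overline f(x,0)$ is
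equal to its composition with itself. Hence $\overline f(x,0) = x$, and
likewise $\overline f(0,y) = y$. Differentiating in $w$ at $w=0$ gives
\[
\partial_2 \overline f( \overline f(x,y), 0)
= \partial_2 \overline f(x,y) \, \partial_2 \overline f(y,0).
\]
With $g$ as in the statement, this reads
$\partial_y \, g(\overline f(x,y)) = g'(y)$. Therefore
$g(\overline f(x,y)) = g(x) + g(y)$. Conversely, differentiating the
last identity in $y$ at $y=0$ determines $g'$.
\end{proof}

\begin{notation} \label{not:XY}
Let $f$ be normalized. For $j \geq 1$ and $\Psi \in \cR$, put
\[
X_j \Psi := \frac{\partial}{\partial p_j} \Psi(M(m,p)) \Big|_{p=0},
\qquad
Y_j \Psi := \frac{\partial}{\partial p_j} \Psi(M(p,m)) \Big|_{p=0}.
\]
These are continuous derivations of $\cR$, which lower weights by at
most $j$. Their generating series are denoted by
\[
X(x) := \sum_{j \geq 1} x^j X_j, \qquad
Y(y) := \sum_{j \geq 1} y^j Y_j .
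\]
Evaluation at $m=0$ is indicated by $|_0$. We have
$(X_j m_n)|_0 = (Y_j m_n)|_0 = \delta_{jn}$, and consequently
\begin{equation} \label{eqn:atzero}
\bigl( Y(y) \mu(\phi) \bigr) \big|_0 = \phi(y) - \phi(0),
\qquad \phi \in \bC[[u]].
\end{equation}
\end{notation}

\begin{lemma} \label{lem:XY}
Let $f$ be normalized and associative in distribution.

(1) $X_i Y_j = Y_j X_i$ for all $i,j$.

(2) An element of $\cR$ which is annihilated by all the $Y_j$ is
constant.

(3) If a second normalized series which is associative in distribution
has the same derivations $X_j$, then it is equidistributed with $f$.
\end{lemma}

\begin{proof}
(1) Apply $\partial^2 / \partial p_j \partial q_i$ to
$M(M(p,m),q) = M(p,M(m,q))$, and put $p=q=0$.

(2) The derivation $Y_j - \partial / \partial m_j$ does not lower
degrees. So if $\Psi$ were nonconstant and annihilated by all $Y_j$,
then its nonzero component of least positive degree would have all its
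partial derivatives equal to zero, which is impossible.

(3) Differentiating (\ref{eqn:assoc}) in $q_j$ at $q=0$ gives
\begin{equation} \label{eqn:ode}
(X_j m_n)(M(m,p)) = X_j^{(p)} M_n(m,p),
\end{equation}
where $X_j^{(p)}$ is $X_j$ acting on the variables $p$. Let $M^*$ be
the moment map of the second series, which also satisfies
(\ref{eqn:ode}). Suppose that $M \neq M^*$, and let $d$ be the least
degree in $p$ of a monomial occurring in some $M_n - M_n^*$. We have
$d \geq 1$, since both maps equal $m$ at $p=0$. Subtracting the two
instances of (\ref{eqn:ode}) shows that
$\partial (M_n - M_n^*) / \partial p_j$ contains only terms of degree
at least $d$ in $p$. As this holds for all $j$ and $n$, it contradicts
the choice of $d$.
\end{proof}

\subsection{The Cauchy transform.}

$\ $

\noindent
We add a variable $z$ of weight $1$, and put $\cO := \cR[[z]]$. Let
$\cL$ be the ring of formal sums of monomials
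$z^i m_{n_1} \cdots m_{n_r}$, with $i \in \bZ$, whose weights are
bounded below. This is the ring of Laurent series in $z$ over the
formal power series in the variables $m_n/z^n$. In particular it is an
integral domain, and it contains $\cO$.

On $\cL$, a prime denotes the derivative in $z$, and $\Res$ denotes
the coefficient of $z^{-1}$. Observe that $\Psi' \in \cO$ implies
$\Psi \in \cO$. The derivations $X_j$ and $Y_j$ act on $\cL$
coefficientwise. They preserve $\cO$, and they commute with the
derivative in $z$.

For $\psi \in \bC((z))$, the notation $\psi(z-u)$ always stands for
the Taylor expansion in powers of $u$. The {\em Cauchy transform} is
\[
G := \mu \Bigl( \frac{1}{z-u} \Bigr)
= \sum_{n \geq 0} m_n z^{-n-1} \in \cL .
\]
For $\phi \in \cO$, a check on powers of $z$ gives
\begin{equation} \label{eqn:res}
\Res(\phi G) = \mu(\phi(u)), \qquad
\Res(\phi G^2) = \mu^{\otimes 2}
\Bigl( \frac{\phi(u) - \phi(v)}{u-v} \Bigr).
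\end{equation}

\begin{lemma} \label{lem:trans}
If $\psi_0, \ldots, \psi_d \in \cO$ and $\sum_i \psi_i G^i = 0$, then
all the $\psi_i$ are zero.
\end{lemma}

\begin{proof}
Since $G$ is homogeneous of weight $-1$, we may assume that each
$\psi_i$ is homogeneous, hence a polynomial. Choose an $m_n$ which
occurs in none of them. The derivation
$z^{n+1} \partial / \partial m_n$ annihilates every $\psi_i$ and sends
$G$ to $1$. Applying it $d$ times gives $\psi_d = 0$, and we conclude
by induction on $d$.
\end{proof}

\section{Perturbations of rank one}

The result of this section does not use associativity. It is the place
where we use that $M$ comes from a noncommutative series.

\begin{proposition} \label{prop:rankone}
Let $f$ be normalized. There are elements
$\gamma_0, \gamma_1, \ldots \in \cO$, with $\gamma_l$ of degree at most
$l+1$ in $m$, such that the series
\[
\Gamma_x := - \frac{1}{x} + \sum_{l \geq 0} \gamma_l x^l,
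\qquad F_x := G + \Gamma_x
\]
satisfy
\begin{equation} \label{eqn:rankone}
X(x) G - \frac{F_x'}{F_x} \in x \, \cO[[x]] .
\end{equation}
\end{proposition}

Here $F_x$ is invertible in $\cL((x))$, because
$-xF_x \in 1 + x\cL[[x]]$.

\begin{proof}
Write $f = a + V$. Every word of $V$ contains the letter $b$. We
associate to $V$ a kernel $\hV(u,v) \in x \cR[[x,u,v]]$ by the linear
rule
\[
a^{n_0} b a^{n_1} b \cdots b a^{n_j} \ \mapsto \
x^j \, u^{n_0} \, m_{n_1} \cdots m_{n_{j-1}} \, v^{n_j}.
\]
The coefficient of $x^j$ in $\hV$ has degree at most $j-1$ in $m$. The
coefficient of $x$ in $\hV(z,z)$ is
$\partial_2 \overline f(z,0) = 1$.

Expand $(a+V)^n$, and consider the terms with $r \geq 1$ factors $V$.
Such a term, together with a marked factor $V$, is the same thing as a
product $a^{n_1} V \cdots a^{n_r} V$ with $\sum_i n_i = n-r$, together
with one of $n$ cyclic rotations. Since $\varphi$ is a trace, Equation
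(\ref{eqn:linear}) gives
\[
X(x) m_n = \sum_{r \geq 1} \frac{n}{r}
\sum_{n_1 + \cdots + n_r = n-r}
\mu^{\otimes r} \Bigl( \prod_{i=1}^r u_i^{n_i} \hV(u_i,u_{i+1}) \Bigr),
\]
with the convention $u_{r+1} = u_1$. Equivalently,
$X(x) G = - \Omega'$, where
\begin{equation} \label{eqn:Omega}
\Omega := \sum_{r \geq 1} \frac{1}{r} \, \mu^{\otimes r}
\Bigl( \prod_{i=1}^r \frac{\hV(u_i,u_{i+1})}{z-u_i} \Bigr)
\in x \cL[[x]] .
\end{equation}

For a power series $\phi(u)$, whose coefficients may involve $z$ and
other variables, we have
\[
\mu \Bigl( \frac{\phi(u)}{z-u} \Bigr) = G \, \phi(z) - \Delta \phi,
\qquad \text{where} \quad
\Delta \phi := \mu \Bigl( \frac{\phi(z) - \phi(u)}{z-u} \Bigr).
\]
The operator $\Delta$ introduces no negative powers of $z$, and it
raises the degree in $m$ by at most one. We apply this decomposition
to each of the variables $u_1, \ldots, u_r$ in (\ref{eqn:Omega}).

The terms in which $\Delta$ is chosen for every variable belong to
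$x\cO[[x]]$. In any other term, some number $l \geq 1$ of the
variables are set equal to $z$. This contributes a factor $G^l$, and
it cuts the cycle of kernels into $l$ arcs. An arc made of $i$ kernels
contributes the factor
\[
\rho^{(i)} := (-1)^{i-1} \Delta^{\otimes (i-1)}
\bigl( \hV(z,u_1) \hV(u_1,u_2) \cdots \hV(u_{i-1},z) \bigr),
\]
where $\rho^{(1)} = \hV(z,z)$. A subset of size $l$ of the cycle,
together with a marked element, is the same thing as a composition of
$r$ into $l$ parts, together with one of $r$ positions. So the factor
$1/r$ becomes $1/l$ when we sum over compositions. Putting
$\rho := \sum_{i \geq 1} \rho^{(i)}$, we obtain
\[
\Omega \equiv \sum_{l \geq 1} \frac{(\rho G)^l}{l}
= - \log (1 - \rho G) \pmod{x \cO[[x]]} .
\]

The series $\rho$ belongs to $x + x^2 \cO[[x]]$. The coefficient of
$x^j$ in $\rho^{(i)}$ has degree at most $(j-i) + (i-1) = j-1$ in $m$.
Hence $\Gamma_x := -1/\rho$ has the stated form, including the bounds
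on degrees. Finally, $1 - \rho G = - \rho F_x$ and
$\rho'/\rho \in x \cO[[x]]$, which gives (\ref{eqn:rankone}).
\end{proof}

\begin{notation} \label{not:tilde}
Applying Proposition \ref{prop:rankone} to $f(b,a)$ gives the analogous
description of $Y(y) G$. We denote the corresponding objects by
$\tg_l$, $\tG_y$ and $\tF_y$.
\end{notation}

\begin{remark} \label{rem:rankone}
Let $A$ be a matrix, and let $P$ be the orthogonal projection onto a
unit vector $\xi$. Then
$\Tr( P A^{n_1} \cdots P A^{n_j} )
= \prod_i \langle A^{n_i} \xi, \xi \rangle$.
A comparison with (\ref{eqn:linear}) shows that, as power series in
$x$ and in the entries of $A$,
\begin{equation} \label{eqn:matrixrankone}
\Tr f(A,xP)^n = \Tr A^n
+ \bigl( X(x) m_n \bigr) \big|_{m_i = \langle A^i \xi, \xi \rangle} .
\end{equation}
This explains the title of the section, and will be used in Section 6.
\end{remark}

\section{Commuting perturbations, and a functional equation}

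In this section $f$ is normalized and associative in distribution.
Since $f(b,a)$ has the same properties, each statement has a mirror
version in which $X, F, \gamma$ are exchanged with $Y, \tF, \tg$.

\subsection{What the commutation relation says.}

$\ $

\noindent
We put $W := G + \gamma_0$.

\begin{proposition} \label{prop:hirota}
The following statements hold.

\vspace{4pt}

(1) $Y(y) W = \tF_y' / \tF_y$.

\vspace{4pt}

(2) $\gamma_1' = \tg_1'$, and
$Y(y) \gamma_1 = - \sum_{l \geq 1} \tg_l' \, y^l$.

\vspace{4pt}

(3) $\gamma_0 = \tg_0$, and there is a series
$k \in z^{-1} + z \bC[[z]]$ such that $W = \mu( k(z-u) )$.

\vspace{4pt}

(4) There is a symmetric power series $K$ in two variables such that
$\gamma_1 = \mu^{\otimes 2}( K(z-u,z-v) )$.

\vspace{4pt}

(5) If $\gamma_l' = \tg_l' = 0$ for all $l \geq 1$, then the $\gamma_l$
with $l \geq 1$ do not depend on $m$.
\end{proposition}

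\begin{proof}
To shorten the formulas, we omit the arguments $x$ and $y$. By
Proposition \ref{prop:rankone},
\[
XG = \frac{F'}{F} + H, \qquad YG = \frac{\tF'}{\tF} + \widetilde H,
\]
where $H \in x\cO[[x]]$ and $\widetilde H \in y\cO[[y]]$. Lemma
\ref{lem:XY}(1) gives $YXG = XYG$. Hence the derivative in $z$ of
\[
\Theta := \frac{YF}{F} - \frac{X\tF}{\tF}
\]
equals $X \widetilde H - YH$, and it follows that
$\Theta \in \cO[[x,y]]$. Put
\[
\Sigma := \widetilde H + Y \Gamma \in y \cO[[x,y]], \qquad
\widetilde \Sigma := H + X \tG \in x \cO[[x,y]] .
\]
Then $YF = \tF'/\tF + \Sigma$ and $X\tF = F'/F + \widetilde\Sigma$.
Multiplying the definition of $\Theta$ by $F \tF$, we find
\[
\tG' - \Gamma' + \Sigma \, (G + \tG) - \widetilde\Sigma \, (G + \Gamma)
= \Theta \, (G + \Gamma)(G + \tG).
\]
Lemma \ref{lem:trans}, applied to each coefficient in $x$ and $y$,
allows us to compare powers of $G$. We obtain successively
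\begin{equation} \label{eqn:hirota}
\Theta = 0, \qquad \Sigma = \widetilde\Sigma, \qquad
\Sigma \, (\Gamma - \tG) = \tG' - \Gamma' .
\end{equation}
In particular $\Sigma = xyT$ with $T \in \cO[[x,y]]$, and
\begin{equation} \label{eqn:T}
T \cdot \Bigl( x - y
+ xy \sum_{l \geq 0} (\gamma_l x^l - \tg_l y^l) \Bigr)
= \sum_{l \geq 0} ( \tg_l' y^l - \gamma_l' x^l ).
\end{equation}
Setting $x=y=0$ gives $\gamma_0' = \tg_0'$. The terms linear in $x,y$
give $\gamma_1' = -T(0,0) = \tg_1'$. Setting $x=0$ gives
$y T(0,y) = - \sum_{l \geq 1} \tg_l' y^l$.

On the other hand, the definition of $\Sigma$ says that
\begin{equation} \label{eqn:Sigma}
xyT = ( \widetilde H + Y \gamma_0 ) + \sum_{l \geq 1} x^l \, Y \gamma_l .
\end{equation}
The coefficients of $x^0$ and of $x^1$ prove (1) and (2). Under the
hypothesis of (5), the right side of (\ref{eqn:T}) vanishes, so $T=0$.
Then (\ref{eqn:Sigma}) and Lemma \ref{lem:XY}(2) prove (5).

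The coefficient of $y$ in (1) is $Y_1 W = -(G + \tg_0)' = -W'$. Its
negative powers of $z$ give $Y_1 G = -G'$, that is,
$Y_1 m_n = n m_{n-1}$. Its remaining terms give
$Y_1 \gamma_0 + \gamma_0' = 0$. Similarly, the coefficient of $y$ in
(2) gives $Y_1 \gamma_1 + \gamma_1' = 0$. By the bounds on degrees and
by Remark \ref{not:mu}, $\gamma_0$ and $\gamma_1$ are the images under
$\mu$ and $\mu^{\otimes 2}$ of unique symmetric kernels. The identities
just found say that these kernels are annihilated by
$\partial_z + \partial_u$ and by $\partial_z + \partial_u + \partial_v$,
respectively. This proves (4), and shows that
$\gamma_0 = \mu(k_0(z-u))$ for some $k_0 \in \bC[[z]]$.

Expanding $\log(-xF_x)$ gives
\begin{equation} \label{eqn:expand}
\frac{F_x'}{F_x} = - x W'
- x^2 \Bigl( \frac{W^2}{2} + \gamma_1 \Bigr)' + O(x^3),
\end{equation}
so $X_2 G \equiv -WW'$ modulo $\cO$. At $m=0$, the negative powers of
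$z$ in this congruence read $z^{-3} = z^{-3} + k_0(0) z^{-2}$. Thus
$k_0(0) = 0$. By the mirror argument,
$\tg_0 = \mu( \widetilde k_0(z-u) )$ with $\widetilde k_0(0) = 0$.
Since $\gamma_0' = \tg_0'$, we conclude that $k_0 = \widetilde k_0$.
This proves (3), with $k = z^{-1} + k_0$.
\end{proof}

\begin{corollary} \label{cor:X2}
For every $\phi \in \bC[[u]]$,
\begin{equation} \label{eqn:X2}
X_2 \mu(\phi) = Y_2 \mu(\phi) = \frac{1}{2} \mu^{\otimes 2}
\bigl( \phi'(u) k(u-v) + \phi'(v) k(v-u) \bigr).
\end{equation}
(The kernel on the right is a power series, since the two poles
cancel.)
\end{corollary}

\begin{proof}
Both $X_2 G$ and $Y_2 G$ are congruent to $-WW'$ modulo $\cO$. So both
derivations send $\mu(\phi) = \Res(\phi G)$ to
\[
\frac{1}{2} \Res( \phi' W^2 )
= \frac{1}{2} \Res( \phi' G^2 ) + \Res( \phi' \gamma_0 G ).
\]
Now use (\ref{eqn:res}), and symmetrize the second term.
\end{proof}

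\subsection{The functional equation for $k$.}

$\ $

\noindent
We will compute the kernel $K$ in two ways and compare the results.
Let $s \in z + z^2 \bC[[z]]$ be the series with $s'/s = k$, and put
\[
\Phi_y(z) := \frac{s(z-y)}{s(z) \, s(-y)} \in \bC((z))((y)).
\]

\begin{lemma} \label{lem:Phi}
We have $\tF_y|_0 = \Phi_y$ and $F_x|_0 = \Phi_x$. Moreover,
\begin{equation} \label{eqn:K1}
2K(z-y,z) - 2K(z,z) = k'(z) - \Phi_y'(z).
\end{equation}
\end{lemma}

\begin{proof}
By Proposition \ref{prop:hirota}(1) and Equation (\ref{eqn:atzero}),
the logarithmic derivative of $\tF_y|_0$ is $k(z-y) - k(z)$. This is
also the logarithmic derivative of $\Phi_y$, so the quotient of the two
series does not depend on $z$. In both series the coefficient of
$z^{-1}$ is $1$, hence they are equal. The assertion about $F_x$ is the
mirror statement.

Equation (\ref{eqn:K1}) is Proposition \ref{prop:hirota}(2), evaluated
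at $m=0$. Indeed, its left side is $(Y(y)\gamma_1)|_0$ by
(\ref{eqn:atzero}), and its right side is $-(\tF_y - W)'|_0$.
\end{proof}

\begin{proposition} \label{prop:FE}
The series
\begin{equation} \label{eqn:FE}
\bigl( k(z) - k(z-y) \bigr) \bigl( k(z) - k(y) - \Phi_y(z) \bigr)
+ \bigl( k(y) + k(-y) \bigr) k(z)
\end{equation}
does not depend on $z$.
\end{proposition}

\begin{proof}
The coefficient of $y^2$ in Proposition \ref{prop:hirota}(1) is
$Y_2 W = -WW' - \tg_1'$, and we know that $\tg_1' = \gamma_1'$. We can
also compute $Y_2 W$ from (\ref{eqn:X2}), by taking
$\phi(u) = k(z-u)$. This gives
\[
\gamma_1' = -Y_2 W - WW'
= \frac{1}{2} \mu^{\otimes 2} \bigl( \partial_z J(z;u,v) \bigr),
\]
where
\[
J(z;u,v) := k(z-u) k(u-v) + k(z-v) k(v-u) - k(z-u) k(z-v).
\]
This $J$ belongs to $\bC((z))[[u,v]]$ and is symmetric in $u,v$. Since
$\mu^{\otimes 2}$ is injective on symmetric kernels,
$2K(z-u,z-v) - J(z;u,v)$ does not depend on $z$.

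Now $J(z;0,0) = -k'(z) - k(z)^2$ and
$\Phi_y' = \Phi_y \cdot (k(z-y) - k(z))$. Comparing with
(\ref{eqn:K1}), we find that
\[
J(z;y,0) + k(z)^2 + \Phi_y(z) \bigl( k(z-y) - k(z) \bigr)
\]
does not depend on $z$. After $J(z;y,0)$ is written out, this
expression is exactly (\ref{eqn:FE}).
\end{proof}

\section{Solving the equation, and the proof of Theorem \ref{thm:main}}

We keep the hypotheses of Section 4, and we write
\[
k(z) = \frac{1}{z} + \alpha z + \beta z^2 + \cdots .
\]

\begin{proposition} \label{prop:coth}
Choose $t \in \bC$ with $t^2 = 12\alpha$. Then
$k(z) = \frac{t}{2} \coth \frac{tz}{2}$, which is to be read as $1/z$
when $t=0$.
\end{proposition}

\begin{proof}
Put $U := k' + k^2 - 3\alpha$. The terms in $z^{-2}$ and the constant
terms cancel, so $U \in z\bC[[z]]$. We will show that $U=0$, by using
the coefficients of $y^2$ and $y^3$ in (\ref{eqn:FE}). Below, $k$ and
its derivatives are taken at $z$ unless indicated otherwise.

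From $s'/s = k$ we get
\begin{align*}
\frac{s(z-y)}{s(z)} &= 1 - yk + \frac{y^2}{2}(k' + k^2)
- \frac{y^3}{6}(k'' + 3kk' + k^3) + O(y^4), \\
\frac{1}{s(-y)} &= - \frac{1}{y}
\Bigl( 1 - \frac{\alpha}{2} y^2 + \frac{\beta}{3} y^3 + O(y^4) \Bigr).
\end{align*}
Multiplying these gives
\[
\Phi_y = - \frac{1}{y} + k - \frac{y}{2}(k' + k^2 - \alpha)
+ \frac{y^2}{6}(k'' + 3kk' + k^3 - 3\alpha k - 2\beta) + O(y^3).
\]
Since $U' + kU = k'' + 3kk' + k^3 - 3\alpha k$, the ingredients of
(\ref{eqn:FE}) are
\begin{align*}
k(z) - k(y) - \Phi_y(z)
&= \frac{y}{2} U - \frac{y^2}{6}(U' + kU + 4\beta) + O(y^3), \\
k(z) - k(z-y) &= y k' - \frac{y^2}{2} k'' + O(y^3), \\
k(y) + k(-y) &= 2\beta y^2 + O(y^4).
\end{align*}
Proposition \ref{prop:FE} therefore provides constants $C_1, C_2$ with
\begin{align}
k'U + 4\beta k &= C_1, \label{eqn:ode1} \\
2k'(U' + kU + 4\beta) + 3k''U &= C_2 . \label{eqn:ode2}
\end{align}
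Subtract twice the derivative of (\ref{eqn:ode1}) from
(\ref{eqn:ode2}). What remains is $(k'' + 2kk')U = C_2$, that is,
\[
UU' = C_2 .
\]
As $U(0)=0$, we must have $C_2 = 0$. Hence $U^2$ is constant, and so
$U=0$.

Thus $s''/s = k' + k^2 = t^2/4$. Together with $s(0)=0$ and $s'(0)=1$,
this gives $s(z) = \frac{2}{t} \sinh \frac{tz}{2}$, or $s(z) = z$ when
$t=0$.
\end{proof}

\begin{remark} \label{rem:firstorder}
The nonlinear step in this proof is essential. For
$k = z^{-1} + \varepsilon z^2$ and for $k = z^{-1} + \varepsilon z^3$,
the expression (\ref{eqn:FE}) is congruent modulo $\varepsilon^2$ to $0$
and to $-\frac{5}{2} \varepsilon y^2$, respectively. So the functional
equation has first order deformations which do not extend to solutions.
\end{remark}

\begin{proposition} \label{prop:determined}
We have $F_x = W - k(x)$. In particular, the derivations $X_j$ depend
only on $\alpha$. Moreover, $2\alpha$ is the coefficient of $m_2 p_2$
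in $M_2$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:coth} and the addition formula for $\sinh$,
we have
\[
\Phi_y(z) = k(z) - k(y).
\]
Equation (\ref{eqn:K1}) then becomes $K(z-y,z) = K(z,z)$. Also, Lemma
\ref{lem:Phi} shows that $\tg_1|_0$ is constant, so the derivative of
$K(z,z) = \gamma_1|_0$ is $\tg_1'|_0 = 0$. It follows that $K$, and
hence $\gamma_1$, is constant.

Proposition \ref{prop:hirota}(2) now gives $\tg_l' = 0$ for all
$l \geq 1$. The mirror argument gives $\gamma_l' = 0$ for all
$l \geq 1$. By Proposition \ref{prop:hirota}(5), the series $F_x - W$
does not depend on $m$. Therefore
\[
F_x - W = (F_x - W)|_0 = \Phi_x(z) - k(z) = -k(x).
\]
Both $W$ and $k$ are determined by $\alpha$. Since $X(x)G$ contains
only negative powers of $z$, it is determined by $F_x$ through
(\ref{eqn:rankone}), and its coefficients are the $X_j m_n$.

For the last assertion, take $\phi(u) = u^2$ in (\ref{eqn:X2}). As $k$
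is odd, we get
\[
X_2 m_2 = \mu^{\otimes 2} \bigl( (u-v) k(u-v) \bigr)
= 1 + 2\alpha (m_2 - m_1^2) + (\text{terms of weight $\geq 4$}).
\qedhere
\]
\end{proof}

\begin{example} \label{ex:bch}
The series $f_t$ is normalized and associative, so the preceding
results apply to it. To find its parameter $\alpha$, put
$m_1 = p_1 = 0$. Then $\varphi([a,b]^2) = -2 m_2 p_2$. By the trace
property, $\varphi(a[a,[a,b]]) = \varphi(b[b,[b,a]]) = 0$ and
\[
\varphi( b [a,[a,b]] ) = \varphi( a [b,[b,a]] )
= - \varphi([a,b]^2) = 2 m_2 p_2 .
\]
From (\ref{eqn:bch}), the part of weight $4$ of $\varphi(f_t^2)$ is
\[
\frac{t^2}{4} (-2 m_2 p_2) + 2 \cdot \frac{t^2}{12} \cdot 4 m_2 p_2
= \frac{t^2}{6} m_2 p_2 .
\]
Hence $f_t$ has $\alpha = t^2/12$.
\end{example}

\begin{ad-hoc}
{\bf Proof of Theorem \ref{thm:main}.}

{\em $(2) \Rightarrow (1)$.} The series $f_t$ is associative. As noted
after (\ref{eqn:assoc}), associativity in distribution is preserved by
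$\sim$ and by changes of variable.

{\em $(1) \Rightarrow (2)$.} Let $g$ be given by Lemma \ref{lem:log}.
Let $\alpha$ be the parameter of the normalized series $f^g$, and choose
$t$ with $t^2 = 12\alpha$. By Example \ref{ex:bch} and Proposition
\ref{prop:determined}, the series $f^g$ and $f_t$ have the same
derivations $X_j$. Lemma \ref{lem:XY}(3) gives $f^g \sim f_t$.

{\em Uniqueness.} If $f^g \sim f_t$, then specializing to scalars shows
that $f^g$ is normalized. So $g$ is the series from Lemma
\ref{lem:log}. The number $t^2/6$ is then the coefficient of $m_2 p_2$
in $\varphi(f^g(a,b)^2)$.
\hfill $\square$
\end{ad-hoc}

\section{Probability measures, polynomials and random matrices}

\subsection{Probability measures.}

$\ $

\noindent
We will use the following observation. The first $n$ moments of the
probability measures on a given nontrivial interval fill a subset of
$\bR^n$ with nonempty interior. So a polynomial in the moments which
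vanishes on all these measures is zero.

\begin{ad-hoc}
{\bf Proof of Corollary \ref{cor:measures}.}
Let $a,b,c$ be free selfadjoint elements of small norm, and multiply
all three by a number $r \in [0,1]$. The $n$-th moments of
$f(f(a,b),c)$ and of $f(a,f(b,c))$ become convergent power series in
$r$, which agree by hypothesis. Their coefficients are the homogeneous
components of the two sides of (\ref{eqn:assoc}). By the observation
above, $f$ is associative in distribution.

Let $g$ and $t$ be given by Theorem \ref{thm:main}. The series
$\overline f$ converges and has real coefficients. By the formula in
Lemma \ref{lem:log}, the same is true of $g$. Thus $f^g$ is selfadjoint,
its second moment has real coefficients, and $t^2$ is real.

Put $h = g$ if $t=0$, and $h = e^{tg}$ otherwise. The relation
$f^g \sim f_t$ gives, for every $n$,
\[
\varphi \bigl( h(f(a,b))^n \bigr) =
\begin{cases}
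\varphi \bigl( (h(a) + h(b))^n \bigr), & t = 0, \\
\varphi \bigl( (h(a) h(b))^n \bigr), & t \neq 0 .
\end{cases}
\]
These formal identities converge when $a$ and $b$ have small enough
norm, and the bound on the norm does not depend on $n$. They give (i),
(ii) or (iii) according to whether $t^2 = 0$, $t^2 > 0$ or $t^2 < 0$.
\hfill $\square$
\end{ad-hoc}

\subsection{Polynomials.}

$\ $

\noindent
For a polynomial, it remains to identify $g$ and to see how $t$ is
tied to it.

\begin{ad-hoc}
{\bf Proof of Corollary \ref{cor:poly}.}
The condition is clearly sufficient. For the converse we translate so
that $e=0$. Then $f$ has no constant term and is nondegenerate. If
$\overline f$ has degree $d$ in $x$, comparing degrees in $x$ in its
associativity identity gives $d^2 = d$. The same applies to $y$, and so
$\overline f = x + y + \lambda xy$ for some $\lambda \in \bC$. Lemma
\ref{lem:log} shows that $\chi := g^{-1}$ is
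$\chi(u) = (e^{\lambda u} - 1)/\lambda$, with $\chi(u) = u$ when
$\lambda = 0$.

We have $f^g \sim f_t$ for some $t$, and we claim that
$t^2 = \lambda^2$. Let $X_2$ and $k$ be associated to $f^g$. Since $f$
is a polynomial,
\[
\varphi \bigl( \chi( f^g(a,b) )^n \bigr)
= \varphi \bigl( f( \chi(a), \chi(b) )^n \bigr)
\]
is a polynomial in finitely many moments of $\chi(a)$ and of $\chi(b)$.
Differentiating in $p_2$ at $p=0$, we see that $X_2 \mu(\chi^n)$ is a
polynomial in finitely many of the $\mu(\chi^i)$. The $\mu(\chi^i)$
form another system of formal coordinates for $\cR$, so Remark
\ref{not:mu} applies to them as well. In view of (\ref{eqn:X2}), and
because $k$ is odd, it follows that
\begin{equation} \label{eqn:polykernel}
\bigl( (\chi^n)'(u) - (\chi^n)'(v) \bigr) \, k(u-v)
\ \text{ is a polynomial in $\chi(u)$ and $\chi(v)$.}
\end{equation}

If $\lambda = 0$, take $n=2$ in (\ref{eqn:polykernel}). Then $zk(z)$ is
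a polynomial, which forces $t=0$. If $\lambda \neq 0$, take $n=1$. Then
\[
(e^{\lambda u} - e^{\lambda v}) \, k(u-v)
= Q( e^{\lambda u}, e^{\lambda v} )
\]
for a symmetric polynomial $Q$. The operator $\partial_u + \partial_v$
multiplies the left side by $\lambda$, so $Q$ is homogeneous of degree
one. Hence $Q$ is a multiple of the sum of its arguments, and $k(z)$ is
a multiple of $\coth \frac{\lambda z}{2}$. Comparing the coefficients
of $z^{-1}$ and of $z$ gives $t^2 = \lambda^2$.

Thus $f^g \sim f_\lambda$ in both cases, and therefore
\[
f \sim \chi \bigl( f_\lambda( g(a), g(b) ) \bigr) = a + b + \lambda ab .
\]
This is the required conclusion.
\hfill $\square$
\end{ad-hoc}

\subsection{Random matrices.}

$\ $

\noindent
We use Voiculescu's theorem on asymptotic freeness (\cite{Vo1991}, see
also Lecture 23 of \cite{NiSp2006}), in the following form. Take
deterministic Hermitian matrices of uniformly bounded norm whose
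spectral distributions converge, and conjugate them by independent Haar
unitaries. Then their expected normalized mixed traces converge to the
mixed moments of free variables with the limiting distributions.

\begin{ad-hoc}
{\bf Proof of Theorem \ref{thm:matrices}.}

{\em Step 1: the limit $N \to \infty$.} Let $Q$ be a homogeneous
component of the series $f(f(a,b),c)^n - f(a,f(b,c))^n$. For
$N \in \cN(f)$, scaling shows that $\bE \Tr Q(A,B,C) = 0$ for all
independent, bounded, unitarily invariant Hermitian $A,B,C$. Letting
$N \to \infty$ in $\cN(f)$, we find that $\varphi(Q(a,b,c)) = 0$ for all
bounded free selfadjoint $a,b,c$. So $f$ is associative in
distribution, and the proof of Corollary \ref{cor:measures} applies.

Replacing $f$ by $f^g$ does not change $\cN(f)$. We may therefore assume
that $f$ is normalized and that $f \sim f_t$, with $t^2$ real. From now
on we fix $N \in \cN(f)$.

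\vspace{4pt}

{\em Step 2: an algebra of invariant functionals.} Consider the linear
functionals on formal power series in the entries of an $N \times N$
matrix which depend on only finitely many Taylor coefficients. Let
$\cD$ be the space of those which are invariant under unitary
conjugation. By averaging, an element of $\cD$ is determined by its
values on invariant polynomials, and these are the polynomials in the
traces of powers. For $D_1, D_2 \in \cD$, define $D_1 * D_2 \in \cD$ by
\[
(D_1 * D_2)(\Psi) := (D_1 \otimes D_2) \bigl( \Psi(f(A,B)) \bigr).
\]
Evaluation at $0$ is a unit for this product.

The product is associative. Indeed, let $\Psi$ be an invariant
polynomial. The series $\Psi(f(f(A,B),C))$ and $\Psi(f(A,f(B,C)))$ have
the same average over independent unitary conjugations of $A$, $B$ and
$C$. This holds for small Hermitian matrices because $N \in \cN(f)$,
and hence it holds as an identity of power series. Now apply
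$D_1 \otimes D_2 \otimes D_3$, which is unaffected by the averaging.
The associative series $f_t$ defines a second associative product
$*_t$ on $\cD$ in the same way.

Say that $D$ has order at most $d$ if it depends only on the Taylor
coefficients of degree at most $d$. The {\em symbol} of such a $D$ is
the invariant homogeneous polynomial
\[
Z \mapsto D \bigl( \Tr(ZA)^d / d! \bigr),
\]
which vanishes exactly when $D$ has order at most $d-1$. Since $f$ has
linear part $a+b$, the product $*$ adds orders and multiplies symbols.

\vspace{4pt}

{\em Step 3: the perturbations of rank one generate $\cD$.} Let $P$ be
the projection onto a uniformly distributed unit vector, and let
$E_j(\Psi)$ be the coefficient of $x^j$ in $\bE \, \Psi(xP)$. Then $E_j$
belongs to $\cD$, has order $j$, and has symbol $\bE \Tr(ZP)^j / j!$.
The diagonal of $P$ is uniformly distributed on the simplex. So this
symbol is a nonzero multiple of the complete homogeneous symmetric
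polynomial of degree $j$ in the eigenvalues of $Z$. These polynomials
generate all symmetric polynomials. By induction on the order, the
$E_j$ generate the unital algebra $(\cD, *)$.

The series $f$ and $f_t$ have the same derivations $X_j$. By
(\ref{eqn:matrixrankone}), every invariant polynomial takes the same
value on $f(A,xP)$ and on $f_t(A,xP)$. Hence $D * E_j = D *_t E_j$ for
all $D$ and $j$. Since both products are associative and the $E_j$
generate, it follows that $*$ and $*_t$ coincide.

\vspace{4pt}

{\em Step 4: conclusion.} Let $U_1, U_2$ be independent Haar unitaries,
and let $\Psi$ be an invariant polynomial. The two power series
\[
\bE \, \Psi \bigl( f(U_1 A U_1^*, U_2 B U_2^*) \bigr)
\quad \text{and} \quad
\bE \, \Psi \bigl( f_t(U_1 A U_1^*, U_2 B U_2^*) \bigr)
\]
are invariant under conjugation of $A$ and of $B$ separately. By Step
3, they have the same pairing with every $D_1 \otimes D_2$, so they are
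equal. They converge for small $A$ and $B$, with a bound on the norm
that does not depend on $\Psi$.

For small Hermitian $A$ and $B$, the matrix $f_t(A,B)$ has real
eigenvalues. Indeed, it is Hermitian if $t^2 \leq 0$, and it is similar
to $t^{-1} \log( e^{tA/2} e^{tB} e^{tA/2} )$ if $t^2 > 0$. Thus, for
independent unitarily invariant $A$ and $B$ of small norm, the power
sums of the eigenvalues of $f(A,B)$ and of $f_t(A,B)$ are bounded real
random variables with the same joint moments. The eigenvalues therefore
have the same joint law. Undoing the change of variable, and
exponentiating when $t \neq 0$, gives the statement of the theorem.
\hfill $\square$
\end{ad-hoc}

\end{document}
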